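# The Gaussian CEO problem when the eavesdropper has side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naghibi, Salimi and Skoglund solved the two-agent quadratic Gaussian CEO problem with secrecy constraints when the eavesdropper has no side information. With side information they gave only an inner bound. We prove matching converses when the side information is strong enough. For two agents we determine the trade-off between sum rate, total equivocation and distortion. For any number of agents and one tapped link we determine the whole region. For all parameter values we determine the region to within half a bit of equivocation per link. Finally, we show that Gaussian test channels can be strictly suboptimal when the side information is weak.

## 1. The problem and previous results

Logarithms are natural. The source is $X\sim\mathcal N(0,1/p)$. An *observation of precision $t$* is $X$ plus independent $\mathcal N(0,1/t)$ noise, or a constant if $t=0$. Several such observations are equivalent to one whose precision is the sum of theirs.

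Agent $j\in[K]$ has an observation $Y_j$ of precision $b_j\in(0,\infty)$. Eve has an observation $E$ of precision $\eta\ge0$. All variables are i.i.d. in time. Agent $j$ sends a function $J_j$ of $Y_j^n$, and the CEO computes $\hat X^n$ from the messages. Let $\mathcal R$ be the closure of the set of tuples $(R,\ell,D)$ for which some code satisfies
$$\log|\mathcal J_j|\le nR_j,\qquad I(X^n;J_j|E^n)\le n\ell_j,\qquad \mathbb E\|X^n-\hat X^n\|^2\le nD .$$
Time sharing makes $\mathcal R$ convex. The equivocation of [1] is $\Delta_j=h(X|E)-\ell_j$.

The best previous results known to me are these.

* Without secrecy, the region is due to Oohama [7] and to Prabhakaran, Tse and Ramchandran [8].
* Naghibi, Salimi and Skoglund [1, Theorem 3] solved the case $K=2$, $\eta=0$. For $\eta>0$ they evaluated their general inner bound with Gaussian test channels [1, Theorem 4], with no matching converse.
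* Yachongka, Yagi and Ochiai [2] gave new outer bounds. These are tight under logarithmic loss when Eve has no side information. With side information, their discrete logarithmic-loss bounds match at large distortion.
* Villard and Piantanida [3] studied $K=2$ and $Y_1=X$ with only link 1 tapped. For a rate-limited second agent they gave a Gaussian inner bound, which is optimal when $\eta=0$.
* Exact Gaussian results with $\eta>0$ are known for a single encoder whose decoder has uncoded side information [3]–[6].

## 2. New results

For a vector $a$, write $a(S)=\sum_{j\in S}a_j$. Put $\mathcal A=\prod_j[0,b_j)$ and
$$\tau=p+\eta,\qquad P_a=p+a([K]),\qquad f(s)=\tfrac12\log\Big(1+\frac s\tau\Big),\qquad r_j(s)=\tfrac12\log\frac{b_j}{b_j-s}.$$
For $a\in\mathcal A$, let $\mathcal G(a)$ be the set of tuples satisfying
$$R(A)\ge\sum_{j\in A}r_j(a_j)+\tfrac12\log\frac{P_a}{p+a(A^c)}\quad(A\subseteq[K]),\qquad D\ge\frac1{P_a},\tag{1}$$
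together with $\ell_j\ge f(a_j)$ for all $j$.

**Theorem 1 (both links protected).** Let $K=2$ and $\eta\ge\max(b_1,b_2)$.

(i) A sum rate $R_\Sigma$, total leakage $\ell_\Sigma=\ell_1+\ell_2$ and distortion $D$ are achievable if and only if some $a\in\mathcal A$ satisfies
$$R_\Sigma\ge r_1(a_1)+r_2(a_2)+\tfrac12\log\frac{P_a}p,\qquad \ell_\Sigma\ge f(a_1)+f(a_2),\qquad D\ge\frac1{P_a}.\tag{2}$$

(ii) Suppose also that $b_1=b_2$.

* $(R_\Sigma,\ell_1,\ell_2,D)$ is achievable if and only if (2) holds for some $a_1\ge a_2$ with $\min(\ell_1,\ell_2)\ge f(a_2)$.
* $(R_1,R_2,\ell_\Sigma,D)$ is achievable if and only if (2) holds for some $a_1\ge a_2$ with $\min(R_1,R_2)\ge r_2(a_2)+\frac12\log\frac{P_a}{p+a_1}$.

For $b_1=b_2=b$ there is a closed form. Let $P=1/D\ge p$, and let $R_\Sigma$ be at least the ordinary CEO sum rate. The least total leakage is
$$\ell_\Sigma^*=\tfrac12\log\max\left\{\frac{P+\eta}{\tau},\ \frac{(P+\eta-b)(\tau+b)+b^2(P/p)\,e^{-2R_\Sigma}}{\tau^2}\right\}.\tag{3}$$
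By symmetry and time sharing, the least possible value of $\max(\ell_1,\ell_2)$ is $\ell_\Sigma^*/2$.

**Theorem 2 (one tapped link, any $K$).** Let $\eta\ge b_2+\dots+b_K$. Then $(R_1,\dots,R_K,\ell_1,D)$ is achievable if and only if some $a\in\mathcal A$ satisfies (1) and $\ell_1\ge f(a_1)$. This also holds for $Y_1=X$, with $b_1=\infty$ and $r_1\equiv0$.

In particular, this solves the Gaussian coded side information problem of [3] whenever Eve's observation is at least as good as the helper's.

From now on, $(A,B,C)$ denotes a partition of $[K]$ whose parts may be empty. Put $\eta_B=\eta$ if $B\ne\emptyset$, and $\eta_\emptyset=0$.

**Theorem 3 (all parameters, all links).** Let $\mathcal O$ be the set of tuples for which some $a\in\mathcal A$ and $P\ge\max(p,1/D)$ satisfy
$$\sum_{j\in A}\big(R_j-r_j(a_j)\big)+\ell(B)\ \ge\ \tfrac12\log^+\frac{P+\eta_B}{p+\eta_B+a(C)}\tag{4}$$
for every $(A,B,C)$. Then $\mathcal R\subseteq\mathcal O$. Conversely, $(R,\ell,D)\in\mathcal O$ implies $(R,\ell+\gamma,D)\in\mathcal R$, where
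$$\gamma_j=\tfrac12\log\Big(1+\frac{\min(b_j,\eta)}{p+\eta}\Big)<\tfrac12\log2 .$$

There is no gap in the rates or the distortion. At $\eta=0$ the leakage gap also vanishes, so $\mathcal R=\mathcal O$ for every $K$. The case $K=2$, $\eta=0$ is the one solved in [1, Theorem 3].

**Theorem 4 (Gaussian test channels are suboptimal).** Let $K=2$, $p=1$, $\eta=3$ and $b_1=b_2=52$. Every tuple obtained from the inner bound of [1] (Proposition 5 below) with Gaussian test channels and time sharing satisfies
$$2\ell_1+R_2+50D\ \ge\ 1+\log\frac{25\sqrt{13}}8 .\tag{5}$$
Some point of $\mathcal R$ violates (5).

The main external tool is Courtade's strong entropy power inequality [9]. The full five-dimensional two-agent region for $\eta>0$ is not determined exactly here.

## 3. Achievability

For two agents and finite alphabets, the next proposition is [1, Theorem 1], in the leakage form of [2, Theorem 2]. We need $K$ agents and continuous non-Gaussian test channels, so we give a proof.

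**Proposition 5.** Take real-valued test channels $Y_j\to U_j\to V_j$, acting independently for different $j$, with $I(U_j;Y_j)<\infty$. Then $(R,\ell,D)\in\mathcal R$ if $D\ge\mathbb E\operatorname{Var}(X|U_1,\dots,U_K)$ and, for every $(A,B,C)$,
$$\sum_{j\in A}\big(R_j-I(U_j;Y_j|X)\big)+\sum_{j\in B}\big(\ell_j-I(V_j;X|E)\big)\ge I(X;U_{A\cup B}|V_B,U_C).\tag{6}$$

*Proof.* **Splitting the rates.** Let $U$ and $Y$ denote the full tuples. Put $M(A,B)=I(U;Y)-I(V_B,U_C;Y)$. Conditional independence given $X$ gives
$$M(A,B)=I(X;U_{A\cup B}|V_B,U_C)+\sum_AI(U_j;Y_j|X)+\sum_BI(U_j;Y_j|V_j,X).$$
Define
$$T_j=\min\{R_j,\ \ell_j-I(V_j;X|E)+I(U_j;Y_j|V_j,X)\}.$$
Moving an index from $B$ to $A$ cannot decrease $M$. Hence (6) gives $0\le T_j\le R_j$ and $R(A)+T(B)\ge M(A,B)$.

**Discretization.** We use the strong functional representation lemma [11, Theorem 1]. It says that if $I(S;S')<\infty$, then $S'$ can be written as a function of $S$ and an independent seed $\Theta$, with
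$$H(S'|\Theta)\le I(S;S')+\log_2(I(S;S')+1)+4\quad\text{(in bits)}.$$
It also holds conditionally on a third variable [11].

Boldface denotes blocks of length $m$. Apply the lemma to generate $\mathbf V_j$ from $\mathbf Y_j$. Apply it again, conditionally on $\mathbf V_j$, to generate $\mathbf U_j$. Put $\mathbf W_j=(\mathbf V_j,\mathbf U_j)$. We obtain independent seeds $\Theta=(\Theta_j)$ such that $\mathbf W_j$ is a function of $(\mathbf Y_j,\Theta_j)$ and
$$H(\mathbf V_j|\Theta_j)\le mI(V_j;Y_j)+o(m),\qquad H(\mathbf W_j|\Theta_j)\le mI(U_j;Y_j)+o(m).$$
The second bound says that $I(\Theta_j;\mathbf Y_j|\mathbf W_j)=o(m)$. Given $\mathbf Y_j$, the pair $(\mathbf W_j,\Theta_j)$ is independent of everything else. The chain rule therefore gives $I(\Theta;\mathbf Y|\mathbf W)=o(m)$, so $H(\mathbf W|\Theta)=mI(U;Y)+o(m)$.

Also $H(\mathbf V_B,\mathbf W_C|\Theta)=I(\mathbf V_B,\mathbf W_C,\Theta;\mathbf Y)\ge mI(V_B,U_C;Y)$. Subtracting,
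$$H(\mathbf W_{A\cup B}|\mathbf V_B,\mathbf W_C,\Theta)\le mM(A,B)+o(m).\tag{7}$$
Since the seeds are independent of the sources, we also have
$$\begin{aligned}H(\mathbf V_j|\mathbf E,\Theta)&=H(\mathbf V_j|\Theta)-I(\mathbf V_j,\Theta;\mathbf E)\le mI(V_j;Y_j|E)+o(m),\\ H(\mathbf W_j|\mathbf X,\Theta)&=I(\mathbf W_j,\Theta;\mathbf Y_j|\mathbf X)\ge mI(U_j;Y_j|X).\end{aligned}\tag{8}$$

**Binning.** Fix $\varepsilon>0$ and a large $m$. Use $\nu\to\infty$ independent blocks, so $n=m\nu$. Agent $j$ sends a random bin index of $\mathbf V_j^\nu$ at rate $R_j-T_j+\varepsilon$, and one of $\mathbf W_j^\nu$ at rate $T_j+\varepsilon$. Let $\Omega$ consist of all seeds and binning maps, which are public.

The CEO uses Slepian–Wolf typicality decoding given the seeds. Classify a wrong candidate by the set $A$ where its $\mathbf V_j^\nu$ is wrong and the set $B$ where only its $\mathbf U_j^\nu$ is wrong. By (7), there are at most $e^{n(M(A,B)+\varepsilon/2)}$ typical candidates of this class. Each matches the bins with probability at most $e^{-n(R(A)+T(B)+\varepsilon)}$. So the error probability tends to zero.

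**Leakage.** Gibbs' inequality gives
$$H(\mathbf W_j^\nu|J_{[K]},\Omega)\le\log2+\sum_{i\le\nu}\mathbb E\Big[1_{\rm error}\log\frac1{\Pr(\mathbf W_{j,i}\mid\Omega)}\Big]=o(n),$$
because the logarithms are identically distributed and integrable. The agents are independent given $(X^n,\Omega)$, so $H(\mathbf W_j^\nu|J_j,X^n,\Omega)=o(n)$ as well. By (8), for large $\nu$,
$$\begin{aligned}\tfrac1nI(X^n;J_j|E^n,\Omega)&=\tfrac1n\big[H(J_j|E^n,\Omega)-H(J_j|X^n,\Omega)\big]\\&\le I(V_j;Y_j|E)+T_j-I(U_j;Y_j|X)+2\varepsilon\\&=I(V_j;X|E)+T_j-I(U_j;Y_j|V_j,X)+2\varepsilon\ \le\ \ell_j+2\varepsilon .\end{aligned}$$

**Distortion.** The CEO applies the estimator $\mathbb E[X|U]$ symbol by symbol, clipped to a large fixed interval. Clipping makes the contribution of decoding errors vanish, so the distortion is at most $D+\varepsilon$.

Each value of $\Omega$ gives a deterministic code. The average of their tuples lies in the closed convex set $\mathcal R$. Let $\varepsilon\to0$. ∎

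Gaussian test channels make $U_j$ and $V_j$ observations of precisions $a_j\ge v_j$, up to scaling. Condition (6) then reads
$$\sum_{j\in A}\big(R_j-r_j(a_j)\big)+\sum_{j\in B}\big(\ell_j-f(v_j)\big)\ge\tfrac12\log\frac{P_a}{p+v(B)+a(C)}.\tag{9}$$
Taking $v=a$ shows that $\mathcal G(a)\subseteq\mathcal R$. This section also applies when $Y_1=X$.

## 4. Inequalities satisfied by every code

The regions in Theorems 1–3 are closed, since bounded rates and leakages confine their parameters to a compact set. It therefore suffices to prove each converse for a single code.

In the converse proofs, $X,Y_j,E$ are $n$-vectors, and $X_t$ is a fresh observation of precision $t$. We use only that each $J_j$ is finite-valued and is produced from $Y_j$ by its own channel, which may be random.

Define
$$\mathsf N(S|Q)=\frac{e^{2h(S|Q)/n}}{2\pi e},\qquad \Pi(Q)=\frac1{\mathsf N(X|Q)} .$$

**Strong entropy power inequality** [9, Theorem 2 of the arXiv version]. Let $Z\sim\mathcal N(0,\sigma^2I_n)$ be independent of $(S,Q)$, and let $S\to S+Z\to J$ be Markov given $Q$. Then
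$$\mathsf N(S+Z|Q)\,e^{-2I(S;J|Q)/n}\ge\mathsf N(S|Q)\,e^{-2I(S+Z;J|Q)/n}+\sigma^2 .$$

We have $\mathsf N(S|Q,S+Z)=\sigma^2\mathsf N(S|Q)/\mathsf N(S+Z|Q)$. Multiplying the inequality by $e^{2I(S;J|Q)/n}/(\sigma^2\mathsf N(S|Q))$ therefore gives
$$\frac1{\mathsf N(S|Q,S+Z)}\ge\frac1{\mathsf N(S|Q,J)}+\frac{e^{-2I(J;S+Z|S,Q)/n}}{\sigma^2}.\tag{10}$$

### 4.1 Parameters of a code

Define $c_j\in[0,b_j)$, $\alpha_j\ge0$, $P$ and $g_j$ by
$$I(J_j;Y_j|X)=nr_j(c_j),\quad I(X;J_j|E)=nf(\alpha_j),\quad P=\Pi(J_{[K]}),\quad g_j=R_j-r_j(c_j).$$
Then $\Pi(J_j,E)=\tau+\alpha_j$ and $\ell_j\ge f(\alpha_j)$. The Gaussian maximum entropy bound gives $P\ge\max(p,1/D)$. Since $nR_j\ge I(J_j;Y_j)$,
$$ng_j\ge I(X;J_j)\ge I(X;J_j|E).\tag{11}$$
The messages are independent given $X$. So for all $C\subseteq[K]$ and $t\ge0$,
$$\sum_{j\notin C}I(X;J_j|X_t)\ge I(X;J_{C^c}|J_C,X_t)=\frac n2\log\frac{\Pi(J_{[K]},X_t)}{\Pi(J_C,X_t)}.\tag{12}$$

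### 4.2 Replacing messages by observations

Taking $S=X$ and $J$ constant in (10) gives
$$\Pi(Q,X_t)\ge\Pi(Q)+t.\tag{13}$$
Now take $S=X$, $S+Z=Y_j$ and $J=J_j$, with $Q$ made of other agents' variables and fresh observations. Then (10) gives
$$\Pi(Q,J_j)\le\Pi(Q,Y_j)-(b_j-c_j).$$
Apply this to each $j\in C$ in turn. For $C'$ disjoint from $C$, we get
$$\Pi(J_{C'},J_C,X_t)\le\Pi(J_{C'},X_{t+b(C)})-b(C)+c(C).\tag{14}$$
The case $C'=\emptyset$ is the key lemma of [7], [8]:
$$\Pi(J_C,X_t)\le p+t+c(C).\tag{15}$$
With $C=\{j\}$ and $t=\eta$, it gives $\alpha_j\le c_j$.

### 4.3 The two-link inequality

**Lemma 6.** Let $K=2$ and $\eta\ge b:=b_1\ge b_2$. Put $x=P-p$ and $\Lambda=(\tau+\alpha_1)(\tau+\alpha_2)$. Then
$$\Lambda\ge\tau(\tau+x),\tag{16}$$
$$\Lambda\ge(\tau+b)(\tau-b+x)+(b-c_1)(b-c_2).\tag{17}$$

Inequality (17) matches every Gaussian allocation at once, because of the identity
$$(\tau+a_1)(\tau+a_2)=(\tau+b)(\tau-b+a_1+a_2)+(b-a_1)(b-a_2).\tag{18}$$

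*Proof.* Inequality (16) follows from (12), with $C=\emptyset$ and $t=\eta$, and (13).

For (17), first suppose $b_2=b$. Let $W=X_{\eta-b}$ and $J=(J_1,J_2)$. On each link, Eve is equivalent to the other agent's observation together with $W$. Thus
$$\Pi(J_1,Y_2,W)=\tau+\alpha_1,\qquad\Pi(Y_1,J_2,W)=\tau+\alpha_2,\qquad\Pi(Y_1,Y_2,W)=\tau+b .$$
Since $Y_1$ and $Y_2$ are independent given $(X,J,W)$,
$$I(Y_1;Y_2|J,W)=I(X;Y_1|J,W)-I(X;Y_1|J,W,Y_2)=\frac n2\log\frac{\Lambda}{(\tau+b)\,\Pi(J,W)}.\tag{19}$$

Gaussian regression gives $Y_2=S+Z$. Here $S$ is $(b/\tau)Y_1$ plus a multiple of $W$, and $Z\sim\mathcal N(0,\sigma^2I_n)$ is independent of $(Y_1,W,J_1)$. By symmetry, $\mathsf N(Y_1|Y_2,W)=\sigma^2$. So, with $Q=(J_1,W)$,
$$\mathsf N(S|Q,Y_2)=(b/\tau)^2\sigma^2e^{-2I(J_1;Y_1|Y_2,W)/n}.$$
Apply (10) with the message $J_2$, and multiply by this quantity:
$$1\ge e^{-2I(Y_1;Y_2|J,W)/n}+\frac{b^2}{\tau^2}\,e^{-2[I(J_1;Y_1|Y_2,W)+I(J_2;Y_2|Y_1,W)]/n}.\tag{20}$$
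This is a conditional form of the Courtade–Jiao inequality [10].

Next,
$$I(J_1;Y_1|Y_2,W)=I(J_1;X|Y_2,W)+I(J_1;Y_1|X)=nf(\alpha_1)+nr_1(c_1),$$
and likewise for agent 2. The last term of (20) is therefore $(b-c_1)(b-c_2)/\Lambda$. Substituting (19) gives
$$\Lambda\ge(\tau+b)\,\Pi(J,W)+(b-c_1)(b-c_2).$$
By (13), $\Pi(J,W)\ge P+\eta-b=\tau-b+x$. This proves (17) when $b_2=b$.

If $b_2<b$, realize $Y_2$ as a noisy version of an observation $Y'$ of precision $b$. Regard $J_2$ as a random function of $Y'$. This leaves $\Lambda$, $x$ and $c_1$ unchanged. It replaces $c_2$ by the number $c'$ defined by $I(J_2;Y'|X)=\frac n2\log\frac b{b-c'}$.

Regression gives $Y'-X=(b_2/b)(Y_2-X)+Z'$, where $Z'$ is Gaussian with variance $(b-b_2)/b^2$ and is independent of $(X,Y_2,J_2)$. The conditional entropy power inequality yields
$$\frac{b-c'}{b^2}=\mathsf N(Y'|X,J_2)\ge\frac{b_2^2}{b^2}\cdot\frac{b_2-c_2}{b_2^2}+\frac{b-b_2}{b^2}=\frac{b-c_2}{b^2}.$$
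So the equal-precision case implies (17). ∎

## 5. Proof of Theorem 1

**Converse.** Label the agents so that $b=b_1\ge b_2$. If $b_1=b_2$, also arrange $c_1\ge c_2$. We construct $a\in\mathcal A$ with
$$a_1+a_2=x,\qquad r_1(a_1)+r_2(a_2)\le r_1(c_1)+r_2(c_2),\qquad(\tau+a_1)(\tau+a_2)\le\Lambda,\tag{21}$$
and such that
$$a_2=0\qquad\text{or}\qquad a_1\ge c_1,\ a_2\le c_2 .\tag{22}$$

Start at $a=c$, where $(\tau+a_1)(\tau+a_2)\ge\Lambda$ because $c_j\ge\alpha_j$. Decrease $a_2$ continuously to $0$, increasing $a_1$ so that $(b_1-a_1)(b_2-a_2)$ stays constant. This path stays in $\mathcal A$ and preserves $r_1(a_1)+r_2(a_2)$. Along it, the quantity
$$(b-a_1)(b-a_2)=(b_1-a_1)(b_2-a_2)+(b_1-a_1)(b_1-b_2)$$
does not increase.

*Case 1: $(\tau+a_1)(\tau+a_2)=\Lambda$ at some point of the path.* At that point, (18) and (17) give
$$(\tau+b)(\tau-b+a_1+a_2)\ge\Lambda-(b-c_1)(b-c_2)\ge(\tau+b)(\tau-b+x).$$
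So $a_1+a_2\ge x$. Decrease $a_2$, and then $a_1$ if $a_2$ reaches zero, until $a_1+a_2=x$.

*Case 2: there is no such point.* The endpoint $(a_1,0)$ satisfies $\tau(\tau+a_1)>\Lambda\ge\tau(\tau+x)$, by (16). So $a_1>x$, and we take $a=(x,0)$.

In both cases (21) and (22) hold. By (11) and (12),
$$R_1+R_2\ge r_1(c_1)+r_2(c_2)+\tfrac12\log(P/p).$$
Also $\ell_1+\ell_2\ge\frac12\log(\Lambda/\tau^2)$ and $D\ge1/P$. With (21), these give (2).

Now let $b_1=b_2$. If $a_2=0$, both extra lower bounds in (ii) are zero. Otherwise $a_1\ge c_1\ge c_2\ge a_2$. Then $a_1\ge\max(\alpha_1,\alpha_2)$, so the last inequality in (21) forces $a_2\le\min(\alpha_1,\alpha_2)$. Hence $\ell_j\ge f(a_2)$ for both $j$. By (11), (12) and (15),
$$R_j\ge r_j(c_j)+\tfrac12\log\frac P{p+c_{3-j}}\ge r_2(a_2)+\tfrac12\log\frac P{p+a_1}.$$

**Achievability.** Let $s$ be the sum-rate bound in (2), and put $\rho=r_2(a_2)+\frac12\log\frac{P_a}{p+a_1}$. The set $\mathcal G(a)$ contains the point with rates $(s-\rho,\rho)$, leakages $(f(a_1),f(a_2))$ and distortion $1/P_a$. This proves (i).

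If $b_1=b_2$, time-share this point with the one obtained by exchanging the agents. This preserves both sums and the distortion. Every leakage pair allowed in the first statement of (ii) dominates a leakage pair obtained in this way. The same holds for the rate pairs in the second statement. ∎

**Derivation of (3).** The bounds in (2) on rate and leakage increase with $a$, so we may take $a_1+a_2=x=1/D-p$. By (18), minimizing leakage means minimizing $u=(b-a_1)(b-a_2)$. The possible values of $u$ are the positive numbers in $[b(b-x),(b-x/2)^2]$. The rate constraint is $u\ge b^2(P/p)e^{-2R_\Sigma}$. Substituting the larger of the two lower bounds into (18) gives (3).

## 6. Proofs of Theorems 2 and 3

The next lemma uses the standard tight-set argument for polymatroids.

**Lemma 7.** Let $P\ge p$ and $0\le w_j\le g_j$. Suppose $a\ge0$ satisfies
$$p+\eta|B|+a(C)\ge Pe^{-2g(A)-2w(B)}\quad\text{for every }(A,B,C).\tag{23}$$
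Then some $a'$ with $0\le a'\le a$ satisfies (23) and $P_{a'}=P$.

*Proof.* Choose $a'$ with least sum in the compact set of solutions with $0\le a'\le a$. The partition with $C=[K]$ gives $P_{a'}\ge P$. If $a'=0$, we are done.

Encode a partition by $\sigma\in\{0,1,2\}^K$, with $0,1,2$ standing for $A,B,C$. The left side of (23) is a sum of functions of single coordinates. The right side, $\phi(\sigma)$, is a product of positive nondecreasing functions of single coordinates. For the coordinatewise maximum $\vee$ and minimum $\wedge$, we therefore have
$$\phi(\sigma\vee\sigma')\phi(\sigma\wedge\sigma')=\phi(\sigma)\phi(\sigma'),\qquad\phi(\sigma\vee\sigma')\ge\max\{\phi(\sigma),\phi(\sigma')\}.$$
It follows that $\phi(\sigma\vee\sigma')+\phi(\sigma\wedge\sigma')\ge\phi(\sigma)+\phi(\sigma')$. So if (23) is tight at $\sigma$ and $\sigma'$, it is tight at $\sigma\vee\sigma'$.

By minimality, each $j$ with $a'_j>0$ lies in the part $C$ of some tight partition. The maximum of these partitions is tight, and its part $C$ contains the support of $a'$. For that partition,
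$$P_{a'}\le p+\eta|B|+a'(C)=Pe^{-2g(A)-2w(B)}\le P.\qquad∎$$

**Proof of Theorem 2.** Achievability follows from $\mathcal G(a)\subseteq\mathcal R$.

For the converse, put $a=(\alpha_1,c_2,\dots,c_K)$. If $b_1=\infty$, put $g_1=R_1$; the number $c_1$ is then not needed. For $C\subseteq\{2,\dots,K\}$ we have $b(C)\le\eta$. So (14) and (13) give
$$\Pi(J_1,J_C)\le\Pi(J_1,X_{b(C)})-b(C)+c(C)\le\Pi(J_1,E)-\eta+c(C)=p+\alpha_1+c(C).$$
Together with (15), this shows that $\Pi(J_C)\le p+a(C)$ for every $C\subseteq[K]$. By (11) and (12), condition (23) holds with $w=g$.

Take $a'$ from Lemma 7. Since $\alpha_1\le c_1$ (or $r_1\equiv0$), we have $R_j-r_j(a'_j)\ge g_j$ for all $j$. So (23) with $B=\emptyset$ gives (1) for $a'$. Finally, $\ell_1\ge f(\alpha_1)\ge f(a'_1)$. ∎

**Proof of Theorem 3.** For the outer bound, take $a=c$ and $t=\eta_B$. By (11), the left side of (4) is at least $\frac1n\sum_{j\notin C}I(X;J_j|X_t)$, which is nonnegative. Apply (12). By (13) the numerator there is at least $P+t$, and by (15) the denominator is at most $p+t+c(C)$. This proves (4).

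Conversely, suppose (4) holds. Put $g_j=R_j-r_j(a_j)$ and $w_j=\min(g_j,\ell_j)$. Both are nonnegative by (4). Given a partition, move each $j\in B$ with $w_j=g_j$ into $A$ and apply (4). This yields (23) for the original partition.

Take $a'$ from Lemma 7. Use Gaussian test channels with precisions $a'_j$ and
$$v_j=\min(a'_j,\eta).$$
Then $f(v_j)\le\gamma_j$ and $D\ge1/P_{a'}$. It remains to check (9) with leakages $\ell+\gamma$.

Given $(A,B,C)$, let $B'=\{j\in B:a'_j>\eta\}$ and $C'=C\cup(B\setminus B')$. The left side of (9) is at least $g(A)+w(B')$. By (23) for $(A,B',C')$,
$$g(A)+w(B')\ge\tfrac12\log\frac P{p+\eta|B'|+a'(C')}=\tfrac12\log\frac{P_{a'}}{p+v(B)+a'(C)}.\qquad∎$$

**The thresholds on $\eta$ in Theorems 1 and 2 are sharp for those formulas.** Let all $b_j$ be finite, let the rates be large, and let $D\downarrow1/(p+b([K]))$. This forces $a\to b$ in both formulas.

* If $\eta<b_2+\dots+b_K$, taking $v_1=0$ in (9) gives $\ell_1\to\frac12\log\big(1+\frac{b_1}{p+b_2+\dots+b_K}\big)<f(b_1)$.
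* If $K=2$ and, say, $\eta<b_2$, taking $v=(0,a_2)$ gives $\ell_\Sigma\to\frac12\log\big(1+\frac{b_1}{p+b_2}\big)+f(b_2)<f(b_1)+f(b_2)$.

## 7. Proof of Theorem 4

Write $V=V_1$. Add the two instances of (6) with $(A,B)=(\emptyset,\{1\})$ and $(A,B)=(\{2\},\{1\})$. This gives $2\ell_1+R_2\ge\Psi$, where
$$\begin{aligned}\Psi&=2I(V;X|E)+2I(X;U_1|V,U_2)+I(U_2;Y_2|V)\\&=2I(X;U_1)-2I(U_1;U_2)-2I(V;E)+I(U_2;Y_2)+I(V;U_2).\end{aligned}\tag{24}$$
For any test channels, Proposition 5 attains $2\ell_1+R_2=\Psi$. To see this, take $R_1$ and $\ell_2$ large, and set
$$R_2=I(U_2;Y_2|V),\qquad\ell_1=I(V;X|E)+I(X;U_1|V,U_2).$$

### 7.1 The Gaussian optimum

For Gaussian test channels put $q=1+v_1$. Then
$$\Psi+\frac{50}{P_a}=\log\frac{\sqrt{52}}4+\Big(\log P_a+\frac{50}{P_a}\Big)+\tfrac12\log\frac{(q+3)^2}{q(q+a_2)(52-a_2)} .$$
The bracketed term is least at $P_a=50$. The last fraction is at least $1/64$, for the following reasons.

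* For $q\le52$, we have $(q+a_2)(52-a_2)\le(q+52)^2/4$ and
$$256(q+3)^2-q(q+52)^2=(q-4)^2(144-q)\ge0 .$$
* For $q>52$, the denominator is at most $52q^2$.

This proves (5), which is linear and so is preserved by time sharing. Equality holds at $(v_1,a_1,a_2)=(3,25,24)$.

### 7.2 A better non-Gaussian choice

Perturbation about a Gaussian point is a known way to test Gaussian optimality; see [12]. Here we perturb the two agents together, so that their test-channel noises become negatively correlated.

At the Gaussian optimum write $V=U_1+Z$ and $U_2=Y_2+Z'$, with independent Gaussian noises $Z$ and $Z'$. Here $\operatorname{Var}Z=\frac13-\frac1{25}=\frac{22}{75}$ and $\operatorname{Var}(U_1|U_2)=\frac2{25}$. Therefore
$$d_1:=\operatorname{Var}(U_1|Y_2)=\frac1{25}+\frac1{53}\ <\ d_2:=\operatorname{Var}(U_1|V,U_2)=\frac{11}{175}.\tag{25}$$

Below, $\mathbb E$ and $I$ refer to this Gaussian law. Let $\lambda=52/53$, so that $\mathbb E[U_1|Y_2]=\lambda Y_2$. For $k\ge1$ put
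$$F=\tfrac12\sin Z\,\big(\cos kU_1-\mathbb E\cos kU_1\big),\qquad G=\tfrac12\sin Z'\,\big(\cos k\lambda Y_2-\mathbb E\cos k\lambda Y_2\big).$$
For $0<\delta<1$, multiply the joint density by $(1+F)(1-\delta G)$. We have $|F|,|G|\le1$ and $\mathbb E\sin Z=\mathbb E\sin Z'=0$. So this gives a valid law in which only the channels $U_1\to V$ and $Y_2\to U_2$ have changed. Tildes refer to the new law.

**Moments.** $F$ is an odd function of $Z$ times an even, mean-zero function of $U_1$. It is therefore orthogonal to every polynomial of degree at most two in the underlying Gaussian variables. The same holds for $G$. The product $FG$ correlates only with the $ZZ'$ term of such a polynomial.

Hence all first and second moments of $(X,E,U_1,Y_2,V,U_2)$ are unchanged, except that
$$\tilde{\mathbb E}[VU_2]=\mathbb E[VU_2]-\delta m_k,$$
where
$$m_k=\tfrac14\,\mathbb E[Z\sin Z]\ \mathbb E[Z'\sin Z']\ \operatorname{Cov}(\cos kU_1,\cos k\lambda Y_2).$$
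The first two expectations are positive and do not depend on $k$. Since $\operatorname{Var}(\lambda Y_2)=\operatorname{Cov}(U_1,\lambda Y_2)=\lambda$, the covariance equals
$$e^{-k^2(\operatorname{Var}U_1+\lambda)/2}\big(\cosh(k^2\lambda)-1\big)\sim\tfrac12e^{-k^2d_1/2}\qquad(k\to\infty).\tag{26}$$

**Terms that do not get worse.** The linear estimate of $X$ from $(U_1,U_2)$ still has distortion $1/50$. The term $I(X;U_1)$ is unchanged. The variables $U_1$ and $E$ remain Gaussian, and the covariance matrices of $(U_1,U_2)$ and $(V,E)$ are unchanged. By the maximum entropy bound, $I(U_1;U_2)$ and $I(V;E)$ do not decrease.

**The other two terms.** Consider a pair with Gaussian law $\mu$, marginals $\mu_1,\mu_2$ and information density $\imath$. Then
$$\tilde I\le D_{\rm KL}(\tilde\mu\|\mu_1\times\mu_2)=\tilde{\mathbb E}\,\imath+D_{\rm KL}(\tilde\mu\|\mu)\le\tilde{\mathbb E}\,\imath+\chi^2(\tilde\mu\|\mu),$$
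and $\imath$ is a quadratic polynomial.

For $(U_2,Y_2)$ the density ratio is $1-\delta G$. So $\tilde I(U_2;Y_2)\le I(U_2;Y_2)+\delta^2$.

For $(V,U_2)$, the coefficient $\kappa$ of $VU_2$ in $\imath$ is positive, because $\operatorname{Cov}(V,U_2)=1$. Hence $\tilde{\mathbb E}\,\imath=I(V;U_2)-\kappa\delta m_k$. The density ratio is
$$1+\mathbb E[F|V,U_2]-\delta\,\mathbb E[(1+F)G|V,U_2].$$
Given $(V,U_2)$, the variable $U_1$ is Gaussian with variance $d_2$. The product $\sin(V-U_1)\cos kU_1$ is the average of two sinusoids in $U_1$ with frequencies $k\pm1$. Also $\mathbb E\cos kU_1=e^{-k^2\operatorname{Var}U_1/2}$. It follows that
$$|\mathbb E[F|V,U_2]|\le e^{-(k-1)^2d_2/2},\qquad\text{so}\qquad\chi^2\le2e^{-(k-1)^2d_2}+8\delta^2 .$$

**Conclusion.** Substituting these bounds into (24),
$$\tilde\Psi-\Psi\le-\kappa\delta m_k+9\delta^2+2e^{-(k-1)^2d_2}.$$
Take $\delta=\kappa m_k/18$, which lies in $(0,1)$ for large $k$. The right side becomes
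$$-\frac{\kappa^2m_k^2}{36}+2e^{-(k-1)^2d_2}.$$
By (26), $m_k^2$ has order $e^{-k^2d_1}$. By (25), the expression is negative for large $k$. Proposition 5 now gives a point of $\mathcal R$ that violates (5). ∎

The proof uses only $b_1>25$. It therefore also shows that Gaussian test channels are suboptimal in the model $Y_1=X$ of [3].
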